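\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Complete resonance spectrum of a charged quantum particle in a magnetic field and an exact plane gravitational wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine, without expanding in the amplitude, when a gravitational wave of frequency $\Omega$ travelling along a magnetic field drives the energy of a charged particle of cyclotron frequency $\omega$ to infinity. For every non-circular polarization and every state of finite second moments, this happens on exactly one interval of $\omega/\Omega$ near $2\omega/\Omega=n$ for each positive integer $n\not\equiv2 \pmod 4$, and nowhere else. The result holds at all field strengths up to the strain at which neutral particles first become unstable ($0.908$ for linear polarization), and at any strain if the field is strong enough. It applies to the Klein--Gordon and Dirac equations in an exact plane wave. The weak-wave widths and growth rates are found in closed form for every $n$. The resonance $\Omega=\omega$ of first-order theory turns out to be a bounded exchange of quanta.
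\end{abstract}

\noindent The search for gravitational waves (GWs) far above the interferometer band has drawn attention to single trapped electrons, whose response must be treated quantum mechanically \cite{IK}. The basic model is a charge in a uniform magnetic field $B$ with a GW running along the field. Gangopadhyay and Saha \cite{GS} quantized it in the proper detector frame, following Speliotopoulos \cite{Sp}, for slow particles and long wavelengths. Working to first order in a linearly polarized wave, they found a resonance at $\Omega=2\varpi$, where $\varpi=eB/2m$. Circular polarization was considered in \cite{GSS}. Since $\varpi$ is half the cyclotron frequency $\omega$, this resonance lies at $\Omega=\omega$. Ito and Kitano \cite{IK} later showed that the excitation rate at this frequency increases with the size of the wave function. These calculations are perturbative and do not decide whether the excitation keeps growing.

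On the classical side, van Holten \cite{vH} derived the equations of the same model in an exact plane wave. He solved them for constant curvature and estimated the effect of a periodic wave to first order. Parametric resonance at $\Omega=2\omega$ is well known when the magnetic field is held constant in transverse-traceless coordinates \cite{KVP,BKZ}. That is a different solution of Maxwell's equations, for which the problem reduces to a single Hill equation. In the model of \cite{GS,vH} the guiding centre stays coupled to the gyration, and there are two degrees of freedom. For linear polarization the same equations describe a linear radio-frequency ion trap in an axial magnetic field \cite{trap}. We know of no complete determination of their resonances in either setting.

In this paper we give one, at finite amplitude. We first show that the Hamiltonian of \cite{GS} is exact for relativistic particles and all wavelengths. We then convert its Heisenberg equations into a three-term recurrence and find every instability by counting the negative eigenvalues of the associated matrix. The instabilities lie near $2\omega/\Omega=1,3,4,5,7,8,9,\dots$, and the resonance of \cite{GS} is the first missing member of this list. The proof uses Ince's observation that such a recurrence cannot have two decaying solutions \cite{Ince}, and the idea behind Krein's signature of a Floquet multiplier \cite{YS}.

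We set $\hbar=c=1$, take $eB\ge0$, and write $\Pi_j=p_j-eA_j$ ($j=1,2$) in the symmetric gauge. The Hamiltonian of \cite{GS} is $(\Pi_j+\frac m2\dot h_{jk}x_k)^2/2m$. We keep its term quadratic in the strain $h_{jk}$. Extracting the factor $\exp(-\frac{im}{4}\dot h_{jk}x_jx_k)$ from the wave function turns it into
\begin{equation}
H=\frac{\Pi_j\Pi_j}{2P}-\frac P2K_{jk}x_jx_k ,\qquad K_{jk}=\tfrac12\ddot h_{jk},\label{H}
\end{equation}
with $P=m$. Now consider
\begin{equation}
ds^2=-2\,du\,dv+K_{jk}(u)x_jx_k\,du^2+dx_jdx_j,\qquad F=B\,dx_1\wedge dx_2 ,\label{metric}
\end{equation}
where $u=t-z$ and $v=(t+z)/2$. For traceless $K$ the metric is an exact vacuum solution, and $F$ is an exact source-free test field on it \cite{vH}. The light-front momentum $P>0$ is conserved, and we work at a fixed value of it. For $\Phi=e^{-iPv}\psi$ the Klein--Gordon equation is exactly
\[
i\partial_u\psi=(H+m^2/2P)\psi .
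\]
This is the usual null reduction of a plane wave \cite{DGH}.

For spin $\frac12$ we use the frame $e^+=du$, $e^-=dv-\frac12K_{jk}x_jx_k\,du$, $e^j=dx_j$, so that $\{\gamma^+,\gamma^-\}=-2$ and $(\gamma^\pm)^2=0$. The spin connection has only a $u$ component, proportional to $\gamma^+\gamma^j$, and drops out. The Dirac equation reads
\[
(\gamma^+\mathcal D-iP\gamma^-+W-m)\Psi=0,\qquad
\mathcal D=\partial_u-\tfrac{iP}{2}K_{jk}x_jx_k,\quad W=i\gamma^j\Pi_j .
\]
Put $\chi=\gamma^+\Psi$. Multiplication by $\gamma^+$ gives $\gamma^+\gamma^-\Psi=(i/P)(W+m)\chi$, which fixes the remaining components of $\Psi$. Multiplication by $\gamma^+\gamma^-$ then gives
\[
i\partial_u\chi=\Big(H+\frac{m^2+ieB\gamma^1\gamma^2}{2P}\Big)\chi .
\]
Since $i\gamma^1\gamma^2=\pm1$, each spin state evolves under (\ref{H}) up to a phase. Everything below therefore applies to all three equations, with $\omega=eB/P$.

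Define $\tau=\Omega u$, $w=\omega/\Omega$, $Z=x_1+ix_2$ and $\kappa=-(K_{11}+iK_{12})/\Omega^2$. For $B>0$ we introduce lowering operators $a$ for the gyration and $b$ for the guiding centre by
\[
a=\frac{i(\Pi_1+i\Pi_2)}{\sqrt{2eB}},\qquad Z=\sqrt{\frac2{eB}}\,(a+b^\dagger).
\]
Then
\begin{equation}
\frac H\Omega=w\big(a^\dagger a+\tfrac12\big)+\frac1{2w}\Big[\kappa\,(a^\dagger+b)^2+\bar\kappa\,(a+b^\dagger)^2\Big].\label{Hab}
\end{equation}
For any $w\ge0$, the Heisenberg equations for $Z$ and $\tilde Z=Z^\dagger$ are
\begin{equation}
Z''+iwZ'+\kappa\tilde Z=0,\qquad \tilde Z''-iw\tilde Z'+\bar\kappa Z=0 .\label{eom}
\end{equation}
After a rotation of the axes and a shift of $\tau$, the general monochromatic wave is $h_{11}+ih_{12}=h_1e^{-i\tau}+h_2e^{i\tau}$ with $h_1,h_2\ge0$. Thus
\begin{equation}
\kappa=\alpha e^{-i\tau}+\beta e^{i\tau},\qquad \alpha=h_1/2,\quad\beta=h_2/2 .\label{wave}
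\end{equation}
The component $h_1$ rotates with the particle. The peak strain is $h_0=h_1+h_2$, and $h_1=h_2$ is linear polarization. We write $\varepsilon=\max(\alpha,\beta)$ and assume $\alpha\beta\neq0$ until circular polarization is discussed.

Let $S(\tau)$ be the symplectic matrix that propagates $(x_j,p_j)$. In the basis $(a,b,a^\dagger,b^\dagger)$ its entries are the Bogoliubov coefficients. We measure the response by the transverse kinetic energy averaged over a period,
\[
\mathcal E(\tau)=\frac1{2\pi}\int_\tau^{\tau+2\pi}\frac{\langle\Pi_j\Pi_j\rangle}{2P}\,d\tau' .
\]
For $B>0$ this is the period average of $\omega\langle a^\dagger a+\frac12\rangle$. Take any state whose symmetrized matrix $\sigma$ of second moments is finite. Then $\mathcal E={\rm tr}\,[G(\tau)S\sigma S^T]$, with $G$ continuous and periodic. The matrix $\sigma$ is positive definite by the uncertainty principle. So is $G$, because a solution of (\ref{eom}) with $Z'=0$ over a whole period vanishes. Hence, with a state-dependent constant $C$,
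\begin{equation}
C^{-1}\|S(\tau)\|^2\le\mathcal E(\tau)\le C\|S(\tau)\|^2 .\label{growth}
\end{equation}

Since $\kappa(\tau+\pi)=-\kappa(\tau)$, the map
\[
M:\ (Z,\tilde Z)(\tau)\mapsto\big(iZ(\tau+\pi),-i\tilde Z(\tau+\pi)\big)
\]
takes solutions to solutions. It is evolution through half a period followed by a quarter turn. It is therefore a real symplectic $4\times4$ matrix, and its powers govern the growth of $S$. Its eigenvalues come in pairs $\lambda^{\pm1}$, and the two numbers $\rho=(\lambda+\lambda^{-1})/2$ are the roots of a real quadratic $\Delta(\rho)$. Two distinct roots in $(-1,1)$ make $S$ bounded. A root outside $[-1,1]$, real or complex, makes it grow exponentially.

Write $\lambda=ie^{-i\pi\nu}$, so that $\rho=\sin\pi\nu$. The eigenvectors of $M$ are the solutions of the form
\begin{equation}
Z=\sum_{j\ {\rm even}}c_je^{-i(\nu+j)\tau},\qquad
\tilde Z=\sum_{j\ {\rm odd}}c_je^{-i(\nu+j)\tau}.\label{floq}
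\end{equation}
Substitution in (\ref{eom}) gives $Jc=0$, where $J(\nu,w)=D-V$ acts on $\ell^2(\mathbb Z)$. Here $D$ is diagonal and $V$ is symmetric and links only neighbouring sites:
\begin{equation}
D_j=y_j(y_j-w),\quad y_j=(-1)^j(\nu+j),\quad V_{2l-1,2l}=\alpha,\quad V_{2l,2l+1}=\beta .\label{J}
\end{equation}
Note that $\|V\|\le\alpha+\beta$. For real $\nu$, the operators $J$ form an analytic self-adjoint family with fixed domain and discrete spectrum. The Wronskian $V_{j,j+1}(c_jd_{j+1}-c_{j+1}d_j)$ of two eigenvectors with the same eigenvalue is constant and tends to zero, so they are proportional. The eigenvalues $E_1<E_2<\cdots$ are thus simple, and hence analytic in $(\nu,w)$ \cite{Kato}. We take $|\nu|\le\frac12$, so that $\rho$ covers $[-1,1]$ once. Let $N(\nu,w)$ be the number of negative eigenvalues, and $N_\pm=N(\pm\frac12,w)$.

To treat all field strengths at once we impose
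\begin{equation}
J(\tfrac12,0)>0\quad\text{and}\quad J(-\tfrac12,0)>0 .\label{Z}
\end{equation}
Since $D_j\ge\frac14$ in these two matrices, (\ref{Z}) holds for every polarization when $h_0<\frac12$. Conversely, their $2\times2$ blocks with diagonal entries $\frac14$ show that (\ref{Z}) implies $\varepsilon<\frac14$. For linear polarization both matrices represent $-d^2/d\tau^2-2\alpha\cos\tau$ on $2\pi$-antiperiodic functions. In that case (\ref{Z}) is the first stability zone of Mathieu's equation, $h_0<0.908\ldots$ \cite{McL}.

Three properties of $J$ will be needed.

\medskip
\noindent (i) \emph{The roots of $\Delta$ in $(-1,1)$ correspond, with multiplicity, to the zeros of the functions $E_i(\nu)$ in $(-\frac12,\frac12)$. In particular there are at most two such zeros in all. A double root there, or a root $\pm1$, gives a Jordan block of $M$.}

The eigenspace of $M$ for $\lambda$ is $\ker J$, which is at most one-dimensional. Let $E$ vanish to order $r$ at an interior point $\nu_0$, and let $F_\nu$ be the pair (\ref{floq}) formed from its eigenvector $c(\nu)$. The left-hand side of (\ref{eom}) evaluated on $F_\nu$ equals $-E(\nu)F_\nu$, and $F_\nu$ is multiplied by $\lambda(\nu)$ under the map defining $M$. The derivatives of $F_\nu$ of orders $0,\dots,r-1$ at $\nu_0$ are therefore independent generalized eigenvectors of $M$. So $r$ is at most the multiplicity of $\lambda$, which is at most two.

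Conversely, if $\lambda$ is double there is a generalized eigenvector. Suitably normalized, it is $-i\tau F_{\nu_0}$ plus a pair of the form (\ref{floq}) with some coefficients $d$. Equation (\ref{eom}) then reads $Jd+(\partial_\nu J)c=0$, and the scalar product with $c$ gives $\partial_\nu E=0$. Finally, an eigenvalue $\lambda=\pm1$ has even multiplicity but only one eigenvector. This proves (i).

\medskip
\noindent (ii) \emph{An eigenvalue with $E=0$ satisfies $\partial_wE<0$ in each of the following cases: $\nu=\pm\frac12$ and (\ref{Z}) holds; or $\partial_\nu E=0$ and $w^2>8(\alpha+\beta)^2$. At $\nu=\pm\frac12$ one always has $\partial_\nu E=0$.}

Let $c$ be the real unit null vector. Then $\partial_wE=-\sum y_jc_j^2$. In the first case $w\sum y_jc_j^2=\langle c,J(\nu,0)c\rangle>0$, as required. In the second case, $\partial_\nu E=0$ says that
\[
T:=\sum_{j\ {\rm odd}}\big(\tfrac w2-y_j\big)c_j^2=\sum_{j\ {\rm even}}\big(\tfrac w2-y_j\big)c_j^2 ,
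\]
so that $\partial_wE=2T-w/2$. For odd $j$ we have $|y_j|\ge\frac12$. Together with the identity $(w-y)^2=y^2+2w(\frac w2-y)$, this gives $D_j^2\ge\frac w2(\frac w2-y_j)$. Since $Dc=Vc$,
\[
T\le\frac2w\|Vc\|^2\le\frac2w(\alpha+\beta)^2<\frac w4 ,
\]
and $\partial_wE<0$. The last assertion holds because the reflection $j\to\mp1-j$ maps $J(\nu,w)$ to $J(\pm1-\nu,w)$.

\medskip
\noindent (iii) \emph{Let $w\ge\frac54$, put $s=w+\frac12$, and suppose $\varepsilon<s/7$. Then $J$ is invertible and $N$ equals the number of sites with $0<y_j<w$ in each of the following cases, where $k\ge2$ is even:}
\begin{align*}
{\rm (a)}\quad&\nu=\pm\tfrac12, && {\rm dist}(w,\nu+2\mathbb Z)\ge\tfrac14;\\
{\rm (b)}\quad&\nu=-\tfrac18, && k-\tfrac34\le w\le k-\tfrac14;\\
{\rm (c)}\quad&\nu=\tfrac18, && k+\tfrac14\le w\le k+\tfrac34 .
\end{align*}

No $D_j$ vanishes in these cases, and $D_j<0$ exactly when $0<y_j<w$. By the min--max principle it suffices to show that $J$ is negative definite on the span of the sites with $D_j<0$ and positive definite on the span of the others. Neighbouring sites satisfy $y_j+y_{j+1}=\pm1$.

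Two neighbours with negative $D$ must have $y$-values $\nu$ and $1-\nu$, with $\nu>0$, so there is at most one such pair. The product of their $D$'s is $(s-1)^2/4$ in (a), where $s\ge\frac74$. It is $\frac7{64}(s-\frac58)(s-\frac{11}8)$ in (c), where $s\ge\frac{11}4$. Both exceed $s^2/25>\varepsilon^2$, so this part of $J$ is negative definite.

For two neighbours with positive $D$ there are two possibilities.
\begin{itemize}
\item Both $y$-values are negative. They are then $\nu$ and $-1-\nu$, and the product of the $D$'s is $s^2/4$ in (a) and $\frac7{64}(s^2-\frac9{64})$ in (b).
\item One value $y$ exceeds $w$, and the other is $y'\le1-y$. In (a), $y\ge w+\frac14$ and $y'\le-\frac12$, so the product is at least $\frac s8(s-\frac14)$. In (b) and (c), $y\ge w+\frac18$ and $y'\le-\frac78$, so it is at least $\frac7{64}(s^2-\frac9{64})$.
\end{itemize}
For $s\ge\frac74$ all these bounds exceed $s^2/10$, which exceeds $4\varepsilon^2$. There is thus a $\theta<1$ with
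\[
2V_{j,j+1}|c_jc_{j+1}|\le\tfrac\theta2\big(D_j|c_j|^2+D_{j+1}|c_{j+1}|^2\big)
\]
for every such pair. Summing over the pairs gives $J\ge(1-\theta)D>0$ on this span, and (iii) follows.

\medskip
We can now scan the magnetic field. Assume (\ref{Z}), so that (iii) is available for all $w\ge\frac54$. At $\nu=\pm\frac12$ the $y_j$ take each value in $\nu+2\mathbb Z$ twice. For an integer $k$ with $|w-k|\le\frac14$ and $w\ge\frac54$, case (a) therefore gives
\begin{equation}
(N_+,N_-)=\begin{cases}(k+1,\,k-1), & k\ \text{odd},\\ (k,\,k), & k\ \text{even}.\end{cases}\label{count}
\end{equation}

Let $n\ge3$ be odd. As $w$ crosses the range $|w-n/2|\le\frac14$, one of the two matrices $J(\pm\frac12,w)$ stays invertible by (a), while the other gains two negative eigenvalues. Eigenvalues cross zero one at a time, and by (ii) only downwards. There are hence exactly two crossings $w_n^-<w_n^+$, both interior to this range.

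For $n=1$, the matrix $J(-\frac12,w)$ is positive at $w=0$ and at $w=\frac54$. Being affine in $w$, it is positive in between. Meanwhile $N_+$ rises from $0$ to $2$, at two points $0<w_1^-<w_1^+$. At $w=1$ the block of $J(\frac12,1)$ on the sites $-1,0$ has eigenvalues $-\frac14\pm\alpha<0$, so $w_1^+<1$.

The points $w_n^\pm$ with $n$ odd divide the $w$ axis into four kinds of ranges.

On $0\le w<w_1^-$ we have $E_1(\pm\frac12)>0$. On the other hand $E_1(0)<0$, because $J(0,w)$ has a zero diagonal entry next to nonzero off-diagonal ones. So $E_1$ has two distinct zeros, and $S$ is bounded.

On $w_n^-<w<w_n^+$ we have $N_+-N_-=1$. The total number of zeros of the $E_i$ is then odd, and by (i) it is one. The other root of $\Delta$ is real and differs from $\pm1$, so it lies outside $[-1,1]$. Thus $S$ grows exponentially.

On $w_{2k-1}^+<w<w_{2k+1}^-$ with $k$ odd we have $N_+-N_-=2$. Two different eigenvalues change sign, necessarily at different values of $\nu$. Thus $S$ is bounded throughout this range, which contains $w=k$.

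It remains to consider $w_{2k-1}^+<w<w_{2k+1}^-$ with $k$ even. Here $E_k(\pm\frac12)<0<E_{k+1}(\pm\frac12)$. Define
\[
U(w)=\max_\nu E_k(\nu,w),\qquad L(w)=\min_\nu E_{k+1}(\nu,w).
\]
Each of the conditions $U\ge0$ and $L\le0$ supplies two zeros, counted with multiplicity. By (i) they cannot hold together. If $U>0$ or $L<0$, the two zeros are distinct and $S$ is bounded. If $U<0<L$, then $\Delta$ has no root in $[-1,1]$ and $S$ grows exponentially.

Case (b) gives $N(-\frac18,w)=k-1$, so $U>0$, and hence $L>0$, for $w\le k-\frac14$. Case (c) gives $N(\frac18,w)=k+1$, so $L<0$, and hence $U<0$, for $w\ge k+\frac14$. Both functions therefore vanish somewhere in $|w-k|<\frac14$. At a zero of either, the extremum is a double zero in $\nu$, and by (i) it is attained at only one point. Since $w^2>\frac{49}{16}>8(\alpha+\beta)^2$, property (ii) gives $\partial_wE<0$ there. So $U$ and $L$ pass from positive to negative values at each of their zeros, and each has exactly one. Call these $w_{2k}^-$ and $w_{2k}^+$ respectively. We must have $w_{2k}^-<w_{2k}^+$, since otherwise $U\ge0$ and $L=0$ would hold together at $w_{2k}^+$.

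Every point $w_n^\pm$ borders a range in which both roots lie in $(-1,1)$. At such a point both roots lie in $[-1,1]$ by continuity, and (i) gives a Jordan block. Hence $S$ grows like a positive power of $\tau$ there.

Condition (\ref{Z}) is not needed at strong fields. Let $n_0$ be an odd integer with $n_0\ge\max(5,14\varepsilon)$, and let $w\ge n_0/2-\frac14$. Then $s>7\varepsilon$, and $w\ge0.45\,n_0\ge6.3\,\varepsilon$ gives $w^2>8(\alpha+\beta)^2$. Property (iii) and the second case of (ii) now apply throughout, and the scan goes through unchanged. In view of (\ref{growth}), we have proved the following.

\medskip
\noindent\textbf{Theorem.} \emph{Let $h_1h_2\ne0$ and let (\ref{Z}) hold. For each positive integer $n\not\equiv2\pmod4$ there is an interval $I_n=[w_n^-,w_n^+]$ of positive length, with
\[
I_1\subset(0,1),\qquad I_n\subset\big(\tfrac n2-\tfrac14,\tfrac n2+\tfrac14\big)\quad(n\ge3),
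\]
such that, for every $w=\omega/\Omega\ge0$ and every state with finite second moments, the energy $\mathcal E(\tau)$
\begin{itemize}
\item stays bounded if $w$ lies in none of the $I_n$;
\item grows exponentially if $w$ is interior to some $I_n$;
\item grows like a positive power of $\tau$ if $w$ is an end point of some $I_n$.
\end{itemize}
For arbitrary $h_1,h_2>0$ the same holds on $w\ge n_0/2-\frac14$, with $n\ge n_0$, for any odd $n_0\ge\max(5,7h_1,7h_2)$.}
\medskip

The amplitude range in the first part cannot be enlarged continuously. At fixed polarization, the lowest eigenvalue of each $J(\pm\frac12,0)$ is a concave function of $h_0$, so (\ref{Z}) holds on an interval $h_0<h_*$. At $h_0=h_*$ one of these matrices has a kernel, and by (i) the motion is unbounded at $w=0$. Thus $h_*$ is the strain at which a neutral particle first becomes unstable.

We next compute the size of each interval as $h_0\to0$, at fixed $n$ and fixed polarization. The calculation parallels the classical one for Mathieu's equation \cite{LK}. The recurrence $Jc=0$ is valid for complex $\nu$, and $|{\rm Im}\,\nu|$ is the growth rate of $S$ per unit $\tau$. Put $w=n/2+\delta$. Take $\nu=n/2+\mu$ for odd $n$, and $\nu=\mu$ for $n=2k$ with $k$ even.

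At $\mu=\delta=0$ exactly two $D_j$ vanish. They are at $j=0,-n$ for odd $n$, and at $j=0,k$ for $n=2k$. Eliminating all other sites by a convergent Neumann series leaves the exact condition $d_1d_2=g^2$. The functions $d_1,d_2,g$ are analytic, and real for real arguments. Up to terms of order $h_0^2$ and terms quadratic in $(\mu,\delta)$,
\[
d_{1,2}=\tfrac n2(\pm\mu-\delta)\quad(n\ \text{odd}),\qquad d_1=-k\mu,\quad d_2=k(\mu-\delta)\quad(n=2k).
\]
Up to sign, $g$ is the product of the entries of $V$ joining the two sites, divided by the determinant of the block of $J$ between them.

For odd $n$, the intermediate site $j=-r$ has $|D_j|=|\frac n2-r|\,r$ for even $r$ and $|D_j|=|\frac n2-r|(n-r)$ for odd $r$. For $n=2k$, the intermediate site $j$ has $|D_j|=j(k-j)$ for even $j$ and $|D_j|=j(k+j)$ for odd $j$. Multiplying these gives $g=\pm g_n[1+O(|\mu|+|\delta|+h_0^2)]$, where
\[
g_n=\frac{2^{n-1}\alpha^{(n+1)/2}\beta^{(n-1)/2}}{[(n-1)!]^2}\quad(n\ \text{odd}),\qquad
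g_{2k}=\frac{(\alpha\beta)^{k/2}}{[(k-2)!!]^2(2k-1)!!}.
\]
By the implicit function theorem, $d_1=d_2=0$ at a real point $(\mu_c,\delta_c)=O(h_0^2)$. With $\mu=\mu_c+g_n\xi$ and $\delta=\delta_c+g_n\eta$, the condition becomes, in the two cases,
\[
\xi^2=\eta^2-\frac4{n^2}+O(h_0),\qquad \Big(\xi-\frac\eta2\Big)^2=\frac{\eta^2}4-\frac4{n^2}+O(h_0).
\]
The errors are analytic and uniform on bounded complex sets. The points where the two roots $\xi$ merge are nondegenerate and so move by $O(h_0)$. By the theorem they are the ends of $I_n$. Hence $I_n$ is centred at $n/2+O(h_0^2)$, and the largest growth rate in it is $\gamma_n=(2g_n/n)[1+O(h_0)]$. Up to relative errors $O(h_0)$, we obtain
\begin{align}
\gamma_n&=\frac{h_1^{(n+1)/2}\,h_2^{(n-1)/2}}{n!\,(n-1)!}, & |I_n|&=2\gamma_n\qquad(n\ \text{odd}),\label{odd}\\
\gamma_{4l}&=\frac{(h_1h_2)^l}{2^{4l-1}\,l!\,(l-1)!\,(4l-1)!!}, & |I_{4l}|&=4\gamma_{4l}.\label{even}
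\end{align}
The energy grows at the rate $2\gamma_n\Omega$. The first three rates are $\gamma_1=h_1$ at $\Omega=2\omega$, $\gamma_3=h_1^2h_2/12$ at $\Omega=2\omega/3$, and $\gamma_4=h_1h_2/24$ at $\Omega=\omega/2$. The last of these arises from a collision of the gyration and guiding-centre multipliers. It is of second order in the strain, and so is stronger than the $n=3$ resonance for weak waves.

For circular polarization, (\ref{eom}) has constant coefficients in a rotating frame, as in the rotating saddle trap \cite{KL}. The matrix $J$ splits into $2\times2$ blocks, and the frequencies $\mu$ in that frame satisfy
\[
(\tfrac14-\mu^2)\big[(w\mp\tfrac12)^2-\mu^2\big]=\varepsilon^2 ,
\]
with the upper sign for a co-rotating wave. The four roots are real and distinct exactly when $|w\mp\frac12|>2\varepsilon$. A co-rotating wave therefore has only the interval $|w-\frac12|\le h_1$, in agreement with (\ref{odd}). A counter-rotating wave with $h_2<\frac12$ has none.

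We finally return to the resonance $w=1$ of \cite{GS}. By the theorem, the energy there is bounded whenever (\ref{Z}) holds. For weak waves the bound can be made sharp, and it extends to signals with several frequencies. Let $\kappa$ be any continuous function with $\kappa(\tau+\pi)=-\kappa(\tau)$ and $|\kappa|\le h_0/2$. Let $|w-k|\le\frac14$ with $k$ odd. In the basis $(a,b,a^\dagger,b^\dagger)$, equation (\ref{Hab}) gives
\[
M={\rm diag}\big(-ie^{-i\pi(w-k)},\,-i,\,ie^{i\pi(w-k)},\,i\big)+O(h_0).
\]
The spectral projector $Q$ of $M$ for the lower half plane is therefore ${\rm diag}(1,1,0,0)+O(h_0)$. It commutes with $M$, and $M$ preserves the Hermitian form $\Sigma={\rm diag}(1,1,-1,-1)$. Hence $M$ also preserves
\[
Q^\dagger\Sigma Q-(1-Q)^\dagger\Sigma(1-Q)=1+O(h_0).
\]
The quarter turn is unitary in this basis, and evolution over at most half a period is unitary up to $O(h_0)$. It follows that $S^\dagger S=1+O(h_0)$ uniformly in $\tau$, so that
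\begin{equation}
\langle a^\dagger a+b^\dagger b+1\rangle_\tau=[1+O(h_0)]\,\langle a^\dagger a+b^\dagger b+1\rangle_0\qquad\text{for all }\tau\ge0 .\label{cons}
\end{equation}

For the wave (\ref{wave}) at $w=1$, the only non-oscillating term of (\ref{Hab}) in the interaction picture is $\alpha(a^\dagger b+b^\dagger a)$. One integration by parts and Gronwall's inequality bound the effect of the other terms on $S$ by $O(h_0)$ for $\tau=O(1/h_0)$. A particle that starts in the lowest Landau level, with $n_b=\langle b^\dagger b\rangle_0$, therefore has
\begin{equation}
\langle a^\dagger a\rangle_\tau=n_b\sin^2(h_1\tau/2)+O\big(h_0(n_b+1)\big)\label{rabi}
\end{equation}
on this time scale. The leading term is the mode conversion familiar from Penning traps \cite{Kr}. Equation (\ref{cons}) shows that the mean Landau level never exceeds $n_b+O(h_0(n_b+1))$ at any later time either.

The first-order growth at $\Omega=\omega$ found in \cite{GS}, and the size enhancement of \cite{IK} for parallel incidence, thus describe the beginning of an oscillation in which quanta pass from the guiding centre to the gyration and back. Tuning the magnetic field produces unlimited amplification only on the intervals $I_n$, the widest of which lies at $\Omega=2\omega$ for a weak wave. We have treated the particle and the magnetic field as test fields and have neglected radiation damping. At realistic strains the intervals with $n\ge3$ are far too narrow to be of use in detection, but (\ref{odd}) and (\ref{even}) apply equally to ion traps, where $h_0$ can be adjusted freely. Waves oblique to the field are not covered by this analysis.

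\end{document}
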